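\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}
\title{On circle subalgebras of generalized universal irrational rotation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang, Jiang, Lin and Xu proved that a simple generalized universal irrational rotation algebra $A_{\theta,\gamma}$ is an $A\T$-algebra of real rank zero. Their proof uses $\mathcal Z$-stability and classification theory. We give an elementary proof, in which the approximating circle algebras are written down using one finite orbit segment and one path of unitary matrices. The construction needs only that the zero set of $\gamma$ be nowhere dense, so it also covers non-simple algebras. A variant gives a short proof of the Elliott--Evans theorem. We deduce the classification of the simple algebras $A_{\theta,\gamma}$ and the structure of $C^*(u+v)$.
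\end{abstract}

\section{Introduction}

Let $\theta$ be irrational, and let $A_\theta$ be the $C^*$-algebra generated by unitaries $u,v$ with $vu=e^{2\pi i\theta}uv$. Elliott and Evans \cite{EE} showed that $A_\theta$ is an $A\T$-algebra, that is, an inductive limit of \emph{circle algebras} $C(\T)\otimes D$ with $D$ finite dimensional. Elliott and Q.~Lin \cite{EL} later simplified the proof.

In order to study $C^*(u+v)$, Fang, Jiang, Lin and Xu \cite{FJLX} attached to each non-negative $\gamma\in C(\T)$ the universal $C^*$-algebra $A_{\theta,\gamma}$ generated by a unitary $w$ and an element $x$ with
\begin{equation}\label{rel}
x^*x=\gamma(w),\qquad xx^*=\gamma(e^{-2\pi i\theta}w),\qquad xw=e^{-2\pi i\theta}wx.
\end{equation}
Write $Y$ for the zero set of $\gamma$ and $\phi$ for the rotation by $\theta$. Their main theorem \cite[Theorem 7.4 and Corollary 7.5]{FJLX} is the equivalence of the following statements:
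\begin{enumerate}
\item[(1)] $A_{\theta,\gamma}$ is simple;
\item[(2)] $A_{\theta,\gamma}$ has exactly one tracial state;
\item[(3)] the sets $\phi^n(Y)$, $n\in\Z$, are pairwise disjoint;
\item[(4)] no orbit of $\phi$ meets $Y$ twice;
\item[(5)] $A_{\theta,\gamma}$ is a simple $A\T$-algebra of real rank zero.
\end{enumerate}
From this they classify the simple algebras by $\pm\theta$ and the size of $Y$.

The difficulty is in reaching (5). In \cite{FJLX} one bounds the decomposition rank, obtains $\mathcal Z$-stability from Winter's theorem \cite{Wi}, and shows that tensor products with UHF algebras have tracial rank zero. One then computes the ordered $K$-theory, realizes it by an abstract $A\T$-algebra, and identifies the two algebras by the classification theorem of Lin and Niu \cite{LN}. Later results on orbit-breaking algebras and partial crossed products \cite{DPS,Ge} are far more general, and they too lead to (5) through a classification theorem. We know of no earlier direct proof when $Y\ne\emptyset$.

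We prove directly that \emph{$A_{\theta,\gamma}$ is an $A\T$-algebra of real rank zero whenever $Y$ is nowhere dense}. The only structure theorem used is the local characterization of $A\T$-algebras, which is the analogue of Bratteli's characterization of AF algebras. Traces, simplicity and $K$-theory play no part.

Here is the idea. A long orbit segment $S$ cuts the circle into short arcs, and the arcs fall into towers. The matrix algebras of the towers nearly contain the generators, but their elements have jumps at the points of $S$. The jumps are implemented by the permutation $\nu$ sending each point of $S$ to the next one on the circle. A path of unitaries from $\nu$ to $1$ would remove them, but it would move $w$ too far, because the cycle $\nu$ goes all the way round. So we close up one tall tower into a circle, using its own next-point permutation $\rho$. The jumps are now implemented by $\nu\rho^{-1}$. Each cycle of this permutation lies in a short arc, and the obvious path from it to $1$ almost commutes with the generators.

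Several ingredients are borrowed. The use of towers in orbit-breaking algebras is due to Putnam \cite{Pu}. Removing a jump by a path from a transposition to $1$ is the mechanism behind Rieffel's projections \cite{Ri}. For $Y=\emptyset$, the two matrix sizes and the form of the approximate generators are those of \cite{EE}. Real rank zero comes from the usual eigenvalue argument \cite{CE,BBEK}. What we add are the two explicit constructions in Propositions \ref{main} and \ref{empty}.

Section 2 represents $A_{\theta,\gamma}$ on $\ell^2(\T)$ and gives a test for membership. Section 3 proves the equivalence of (1)--(4) by the standard averaging argument, as in \cite{FJLX}. Section 4 constructs the circle algebras and completes the proof of the main theorem. In section 5 we deduce the classification; there, as in \cite{FJLX}, we use Exel's exact sequence and Elliott's theorem on $A\T$-algebras. Section 6 treats $u+\lambda v$.

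\section{Generalized universal irrational rotation algebras on $\ell^2(\T)$}

From now on $\T=\mathbb R/\Z$, $e(t)=e^{2\pi it}$ and $\phi(t)=t+\theta$. Let $(\delta_t)_{t\in\T}$ be the standard basis of $\ell^2(\T)$. Bounded functions on $\T$ act as diagonal operators. Put
\[
u\delta_t=\delta_{t+\theta},\qquad v\delta_t=e(t)\delta_t,\qquad A=C^*(u\gamma^{1/2},v).
\]

\begin{Lemma}\label{concrete}
The assignment $x\mapsto u\gamma^{1/2}$, $w\mapsto v$ is an isomorphism of $A_{\theta,\gamma}$ onto $A$. Taking the diagonal is a faithful conditional expectation $\Phi:A\to C(\T)$, and
\begin{equation}\label{average}
\Phi(a)=\lim_{N\to\infty}\frac1N\sum_{j=1}^Nv^jav^{-j}.
\end{equation}
\end{Lemma}

\begin{proof}
By (\ref{rel}), the elements $x^nf(w)$, $n\ge0$, and their adjoints span a dense subspace of $A_{\theta,\gamma}$. Averaging over the gauge automorphisms $x\mapsto zx$, $w\mapsto w$, $|z|=1$, therefore gives a faithful expectation onto $C^*(w)$. The surjection $A_{\theta,\gamma}\to A$ carries this expectation to $\Phi$. It is injective on $C^*(w)$, since $v$ has full spectrum, and hence it is injective. Formula (\ref{average}) follows from $v^ju^nv^{-j}=e(jn\theta)u^n$.
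\end{proof}

We identify $A_{\theta,\gamma}$ with $A$ and write $x=u\gamma^{1/2}$. If $Y=\emptyset$, then $A=A_\theta$.

Let $\cP$ be the $*$-algebra of finite sums $a=\sum u^na_n$, where each function $a_n$ is right continuous, and continuous apart from finitely many jumps. The coefficients are matrix entries: $a_n(t)=\langle a\delta_t,\delta_{t+n\theta}\rangle$. Replacing each $a_n(t)$ by its left limit defines a $*$-homomorphism
\[
\cP\to B(\ell^2(\T)),\qquad a\mapsto a^-.
\]
The coefficients of $a$ are continuous exactly when $a^-=a$. The formula $\tau(a)=\int_\T a_0\,dt$ defines a trace on $\cP$. Consequently $\tau(a)=\int_\T\Phi(a)\,dt$ is a faithful tracial state on $A$.

For $y\in Y$, let $P_y$ be the projection onto $\ell^2(\{y+n\theta:n\ge1\})$. It commutes with $A$, because $x\delta_y=0$. The case $W=\sigma=1$ of the next lemma is the familiar description of an orbit-breaking algebra by its coefficients; compare \cite[Section 7]{Ph} and \cite[Section 3.5]{AGL}.

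\begin{Lemma}\label{glue}
Let $a,W\in\cP$ commute with $P_y$ for every $y\in Y$. Suppose that
\[
a^-=\sigma a\sigma^*\qquad\text{and}\qquad W^-=W\sigma^*
\]
for some unitary $\sigma$ on $\ell^2(\T)$. Then $WaW^*\in A$.
\end{Lemma}

\begin{proof}
The element $b=WaW^*$ satisfies $b^-=b$, so its coefficients $b_n$ are continuous. For $n>0$ we have $x^n=u^n\gamma_n$, where $\gamma_n(t)=\prod_{j=0}^{n-1}\gamma(t+j\theta)^{1/2}$. If $\gamma_n(t)=0$, then some $P_y$ kills $\delta_t$ and fixes $\delta_{t+n\theta}$, so $b_n(t)=0$. Hence $b_n$ is in the closure of $\gamma_nC(\T)$, and $u^nb_n\in A$. For the terms with $n<0$, apply this to $b^*$.
\end{proof}

\section{Traces and simplicity of $A_{\theta,\gamma}$}

\begin{Proposition}\label{simple}
Statements {\rm(1)--(4)} of the introduction are equivalent.
\end{Proposition}

\begin{proof}
Statements (3) and (4) say the same thing. If they fail, there are $y,y+k\theta\in Y$ with $k\ge1$. Then $P_y-P_{y+k\theta}$ has rank $k$ and commutes with $A$, so $A$ has a $k$-dimensional representation. Its kernel is a nontrivial ideal, and its normalized trace is not faithful and so differs from $\tau$. Thus (1) and (2) fail.

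Now assume (3) and (4). Let $I$ be a proper closed ideal, and write $I\cap C(\T)=C_0(\T\setminus F)$ with $F$ closed and nonempty. For $f\in C(\T)$,
\begin{equation}\label{conj}
x^*fx=\gamma\cdot(f\circ\phi),\qquad xfx^*=(\gamma f)\circ\phi^{-1}.
\end{equation}
So for $t\notin Y$ we have $t\in F$ if and only if $t+\theta\in F$. Given $t\in F$, one of the half orbits $\{t+n\theta:n\ge0\}$ and $\{t+n\theta:n<0\}$ misses $Y$, and therefore lies in $F$. Hence $F=\T$. By (\ref{average}), $\Phi(I)\subset I\cap C(\T)=0$, and so $I=0$.

By (\ref{average}) again, a tracial state is determined by the probability measure $\mu$ that it induces on $\T$. It takes the same value on $xfx^*$ and $\gamma f$, so (\ref{conj}) gives $\mu(E+\theta)=\mu(E)$ for Borel sets $E\subset\T\setminus Y$. In particular $\mu(Y+n\theta)$ is constant for $n\ge1$ and constant for $n\le0$. These sets are disjoint, so they are all null. Thus $\mu$ is $\phi$-invariant, and it is Lebesgue measure.
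\end{proof}

\section{Circle subalgebras of $A_{\theta,\gamma}$}

We use Elliott's local characterization \cite[Theorem 4.3]{El}, \cite[Section 3.2]{Ro}: \emph{a separable $C^*$-algebra is an $A\T$-algebra if each of its finite subsets lies arbitrarily close to a subalgebra isomorphic to a circle algebra.}

For a unitary $\rho$ in a finite dimensional $C^*$-algebra $D$, let
\[
M(D,\rho)=\{f\in C([0,1],D): f(1)=\rho^*f(0)\rho\}.
\]
Conjugation by a unitary path from $1$ to $\rho$ identifies this algebra with $C(\T)\otimes D$. Put $\osc(f)=\max_r\|f(r)-f(0)\|$.

\begin{Lemma}\label{criterion}
Suppose there are unital embeddings $\Psi_k:M(D_k,\rho_k)\to A$ and elements $x_k,v_k\in M(D_k,\rho_k)$ such that
\[
\Psi_k(x_k)\to x,\qquad\Psi_k(v_k)\to v,\qquad\osc(x_k)\to0,\qquad\osc(v_k)\to0.
\]
Then $A$ is an $A\T$-algebra of real rank zero.
\end{Lemma}

\begin{proof}
The sequences $x_k,v_k$ are bounded. So every $*$-polynomial $a$ in $x,v$ is a limit of elements $\Psi_k(a_k)$ with $\osc(a_k)\to0$. In particular $A$ is an $A\T$-algebra.

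If $a$ is self-adjoint, take $a_k$ self-adjoint. The Hermitian matrices with a repeated eigenvalue form a finite union of submanifolds of codimension at least three. After an arbitrarily small perturbation we may therefore assume that $a_k(r)$ has simple eigenvalues in each summand of $D_k$, for every $r$. Ordering them within each summand gives $a_k(r)=\sum_j\lambda_j(r)p_j(r)$, with orthogonal projections $p_j\in M(D_k,\rho_k)$. By Weyl's inequality, $|\lambda_j(r)-\lambda_j(0)|\le\osc(a_k)$. Hence $a$ is the limit of the elements $\sum_j\lambda_j(0)\Psi_k(p_j)$, which have finite spectrum.
\end{proof}

A \emph{segment} is a finite set of consecutive points of an orbit. Note that $P_y$ restricts to $0$ or $1$ on $\ell^2(E)$ if $E$ is a segment which meets $Y$ at most in its last point. A permutation of a subset of $\T$ is extended by the identity and regarded as a unitary on $\ell^2(\T)$.

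\begin{Proposition}\label{main}
If $Y$ is nonempty and nowhere dense, then the hypothesis of Lemma \ref{criterion} holds.
\end{Proposition}

\begin{proof}
Let $\ep>0$ and $g=\max(\gamma^{1/2}-\ep,0)$, so that $\|x-ug\|\le\ep$. Choose $0<\eta<1/4$ such that $g$ vanishes within distance $4\eta$ of $Y$, and such that $g$ and $v$ vary by at most $\ep$ on arcs of length $\eta$.

\medskip
\emph{Step 1. The towers.} By Baire's theorem some orbit misses $Y$. In this orbit choose a segment $Q_0$ that cuts $\T$ into arcs of length at most $\eta$, and then a longer segment
\[
S=\{\xi+\theta,\ \xi+2\theta,\ \dots,\ \xi'\}\supset Q_0.
\]
For $s\in S$, let $\nu(s)$ be the next point of $S$ in the positive direction on the circle, and put $I_s=[s,\nu(s))$. Call $s$ \emph{terminal} if $\overline{I_s}$ meets $Y\cup\{\xi,\xi'\}$. Let $Z$ be the union of the closed arcs $\overline{I_s}$ with $s$ terminal. Both half orbits are dense, so we can take $\xi,\xi'$ as close to $Y$, and the arcs $I_s$ as short, as we wish. We choose $S$ so that $Z$ misses $Q_0$ and lies within $\eta$ of $Y$. Then $g$ vanishes within $3\eta$ of $Z$.

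The sets $S$ and $S-\theta$ differ only at $\xi$ and $\xi'$. Hence $I_s+\theta=I_{s+\theta}$ whenever $s$ is not terminal. Cut $S$, in its orbit order, after each terminal point, and call the resulting segments \emph{towers}. The arcs indexed by one tower are successive translates by $\theta$, and only the last of them can meet $Y$.

One tower $Q$ contains $Q_0$. The last point of $Q$ and the orbit point just before $Q$ both lie in $Z$, as do $\xi$ and $\xi'$. Therefore
\begin{equation}\label{local}
t\in S\iff t+\theta\in S,\qquad t\in Q\iff t+\theta\in Q\qquad(t\notin Z).
\end{equation}

\emph{Step 2. The permutation.} Let $\rho$ send each point of $Q$ to the next point of $Q$ on the circle, and put
\[
\sigma=\nu\rho^{-1}.
\]
Then $\sigma=\nu$ on $S\setminus Q$, and $\sigma(\rho(s))=\nu(s)$ for $s\in Q$. So the cycles of $\sigma$ on $S$ are the sets
\[
C_s=S\cap(s,\rho(s)],\qquad s\in Q,
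\]
each traversed in increasing order. The arcs $[s,\rho(s)]$ have length at most $\eta$. If such an arc misses $Z$, then (\ref{local}) gives
\begin{equation}\label{shift}
\rho(s+\theta)=\rho(s)+\theta\qquad\text{and}\qquad C_{s+\theta}=C_s+\theta.
\end{equation}

\emph{Step 3. The embedding.} Let $D\subset B(\ell^2(S))$ be the algebra of block diagonal matrices, with one block for each tower. Then $\rho\in D$. The map $(r,s)\mapsto s+r|I_s|$ identifies $[0,1)\times S$ with $\T$. It gives a faithful unital representation
\[
\pi(f)=\bigoplus_{0\le r<1}f(r)
\]
of $C([0,1],D)$ on $\ell^2(\T)$. By Step 1, $\pi(f)$ belongs to $\cP$ and commutes with every $P_y$. On $\ell^2(\T\setminus S)$ the operators $\pi(f)$ and $\pi(f)^-$ agree. On $\ell^2(S)$ they are $f(0)$ and $\nu f(1)\nu^*$ respectively, because $\nu(s)$ is the right endpoint of $I_s$. Consequently
\[
\pi(f)^-=\sigma\pi(f)\sigma^*\qquad\text{for }f\in M(D,\rho).
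\]

Choose $0<d<\min_s|I_s|$ such that $S+[0,d)$ misses $Y$. Define real powers of the matrix $\sigma$ by a fixed branch of the logarithm. Let $W$ be the unitary that acts as
\[
\sigma^{1-t/d}\quad\text{on}\quad\ell^2(S+t)\cong\ell^2(S),\qquad 0\le t<d,
\]
and fixes all other basis vectors. Each $S+t$ is a segment missing $Y$, so $W$ belongs to $\cP$ and commutes with every $P_y$. Its only jumps are at $S$, where $W=\sigma$ and $W^-=1$. Thus $W^-=W\sigma^*$. By Lemma \ref{glue},
\[
\Psi(f)=W\pi(f)W^*
\]
defines a unital embedding of $M(D,\rho)$ in $A$.

\medskip
\emph{Step 4. $W$ almost commutes with the generators.} The operator $W$ is block diagonal with respect to the sets $C_s+t$, $0\le t<d$, and the remaining single points. On each block, $g$ and $v$ are within $\ep$ of scalars. So $\|[W,g]\|\le2\ep$ and $\|[W,v]\|\le2\ep$.

We claim that $Wu\delta_z=uW\delta_z$ whenever $g(z)\ne0$. Such a point $z$ is more than $3\eta$ from $Z$. If $z\notin S+[0,d)$, then $z+\theta\notin S+[0,d)$ by (\ref{local}), and both sides equal $\delta_{z+\theta}$. If $z\in C_s+t$, then $[s,\rho(s)]$ misses $Z$. By (\ref{shift}), translation by $\theta$ intertwines the restrictions of $\sigma$ to $C_s$ and $C_{s+\theta}$, and hence their real powers. This proves the claim. It follows that $[W,ug]=u[W,g]$ has norm at most $2\ep$.

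\medskip
\emph{Step 5. The approximate generators.} Since $g$ vanishes on $Z$, we have $ug=\pi(X)$ and $v=\pi(V)$, where $X,V\in C([0,1],D)$ are given by
\[
X(r)\delta_s=g(s+r|I_s|)\,\delta_{s+\theta},\qquad V(r)\delta_s=e(s+r|I_s|)\,\delta_s.
\]
Both have oscillation at most $\ep$, and $\|[\rho,V(0)]\|\le\ep$. The commutator $[\rho,X(0)]$ vanishes on the towers other than $Q$. For $s\in Q$,
\[
[\rho,X(0)]\delta_s=\bigl(g(s)-g(\rho(s))\bigr)\delta_{\rho(s)+\theta},
\]
because either $g(s)=g(\rho(s))=0$ or (\ref{shift}) applies. So $\|[\rho,X(0)]\|\le\ep$ too. Put
\[
X'(r)=(1-r)X(0)+r\rho^*X(0)\rho,
\]
and define $V'$ in the same way. These elements lie in $M(D,\rho)$, have oscillation at most $\ep$, and are within $2\ep$ of $X$ and $V$. By Step 4,
\[
\|\Psi(X')-x\|\le5\ep,\qquad\|\Psi(V')-v\|\le4\ep.\qedhere
\]
\end{proof}

When $Y=\emptyset$ we may take $\gamma=1$, and what remains is the Elliott--Evans theorem. We prove it as well. The weight $g$ no longer hides the ends of the towers, so we let the path of unitaries move slowly.

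\begin{Proposition}\label{empty}
If $\gamma=1$, then the hypothesis of Lemma \ref{criterion} holds.
\end{Proposition}

\begin{proof}
Take consecutive convergents $p/q<\theta<p'/q'$ with $q>q'\ge2$; here $q'$ can be arbitrarily large. Put $\beta=q\theta-p$ and $\beta'=p'-q'\theta$. Then $p'q-pq'=1$, $0<\beta<\beta'$ and $q\beta'+q'\beta=1$. Put
\[
\kappa=\theta-p/q,\qquad L=q'\kappa=1/q-\beta'.
\]
Note that $L<\beta'$. Divide $\T$ into the arcs
\[
G_j=[\,j/q,\ j/q+\beta'),\qquad R_j=[\,j/q+\beta',\ (j+1)/q),\qquad j\in\Z/q\Z,
\]
of lengths $\beta'$ and $L$. Let $G=\bigcup G_j$ and $R=\bigcup R_j$. Let $c:\T\to\T$ be the continuous map that equals $j/q$ on $G_j$ and increases affinely by $1/q$ along each $R_j$. It maps $R$ bijectively onto $\T$.

Let $\Sigma$ be the $2\times2$ flip matrix, and $\Sigma^h=\exp(i\pi h(1-\Sigma)/2)$. For a real, right continuous, piecewise linear function $h$ on $[0,L)$, let $U[h]$ act as $\Sigma^{h(t)}$ on each pair $\delta_{j/q+t},\,\delta_{j/q+\beta'+t}$, and fix all other basis vectors. Since $\beta'\equiv-q'\theta\pmod1$, we have $U[h]\in\cP$. Also $U[h]U[h']=U[h+h']$. Let $k(t)=1-t/(L-\kappa)$ on $[0,L-\kappa]$, and $k(t)=0$ for other real $t$. Define
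\[
W=U[k],\qquad u_0=U[-\chi_{[0,\kappa)}]\,u,\qquad v_0=e\circ c,\qquad B=C^*(\chi_G,u_0,v_0).
\]

\emph{Step 1. $B$ is a circle algebra.} The unitary $u_0$ comes from a permutation $\psi$ of $\T$: translate by $p/q+\kappa$, then exchange the initial pieces of length $\kappa$ of $G_j$ and $R_j$, for every $j$. Thus $\psi$ maps $G_j$ onto $G_{j+p}$, rotating it by $\kappa$ modulo $\beta'$. It also preserves $R$, and there
\[
c\circ\psi=c+\frac pq+\frac{\kappa}{qL}=c+\frac{p'}{q'}.
\]
Hence $\chi_G$ is central in $B$, and
\begin{align*}
v_0^{q}&=1,& v_0u_0&=e(p/q)\,u_0v_0&&\text{on }\ell^2(G),\\
u_0^{q'}&=1,& v_0u_0&=e(p'/q')\,u_0v_0&&\text{on }\ell^2(R).
\end{align*}
On $\ell^2(R)$ the unitary $v_0^{q'}$ has full spectrum. So does $u_0^q$ on $\ell^2(G)$, because it rotates each $G_j$ by $\beta$ modulo $\beta'$, and $\beta/\beta'$ is irrational.

In general, let $a,b$ be unitaries with $a^n=1$ and $ab=\zeta ba$, where $\zeta$ is a primitive $n$th root of unity, and suppose $b^n$ has full spectrum. Then $b$ permutes the $n$ spectral projections of $a$ cyclically. So $C^*(a,b)\cong M_n\otimes C^*(b^n)$, and $\zeta$ determines the pair up to isomorphism. One such pair is $a(r)=a_0$, $b(r)=e(r/n)b_0$, where $a_0,b_0$ are the clock and shift matrices for $\zeta$. It generates $M(M_n,\rho)$, where $\rho$ is the power of $a_0$ with $\rho^*b_0\rho=e(1/n)b_0$. Applying this on $G$ and on $R$ identifies $B$ with an algebra $M(M_q\oplus M_{q'},\rho)$, in which $u_0$ and $v_0$ have oscillation at most $2\pi/q'$.

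\medskip
\emph{Step 2. $WBW^*$ lies in $A$ and almost contains $u,v$.} Let $\sigma$ exchange $j/q$ with $j/q+\beta'$ for every $j$. Then
\[
W^-=W\sigma^*,\qquad\chi_G^-=\sigma\chi_G\sigma^*,\qquad v_0^-=v_0=\sigma v_0\sigma^*.
\]
By Lemma \ref{glue}, $W\chi_GW^*$ and $Wv_0W^*$ lie in $A$. The space $\ell^2(G_j\cup R_j)$ reduces $W$, and on it both $v$ and $v_0$ are within $2\pi/q$ of $e(j/q)$. So $\|Wv_0W^*-v\|\le4\pi/q$.

Finally, $W$ commutes with translation by $p/q$, so $uWu^*=U[k(\cdot-\kappa)]$. Therefore
\[
Wu_0W^*=U[h]\,u,\qquad h(t)=k(t)-\chi_{[0,\kappa)}(t)-k(t-\kappa).
\]
The jumps at $\kappa$ cancel. The function $h$ is continuous on $[0,L]$, vanishes at both ends, and satisfies $|h|\le\kappa/(L-\kappa)=1/(q'-1)$. Hence $U[h]$ has continuous coefficients, $Wu_0W^*\in A$, and $\|Wu_0W^*-u\|\le\pi/(q'-1)$.
\end{proof}

Lemma \ref{criterion} and the two propositions prove the following theorem.

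\begin{Theorem}\label{AT}
If the zero set of $\gamma$ is nowhere dense, then $A_{\theta,\gamma}$ is an $A\T$-algebra of real rank zero.
\end{Theorem}

\begin{Corollary}[Fang--Jiang--Lin--Xu]\label{five}
For every irrational $\theta$ and every non-negative $\gamma\in C(\T)$, statements {\rm(1)--(5)} of the introduction are equivalent.
\end{Corollary}

\begin{proof}
Orbits are dense, so (4) forces $Y$ to be nowhere dense. Now combine Proposition \ref{simple} and Theorem \ref{AT}.
\end{proof}

In particular the simple algebras $A_{\theta,\gamma}$ have tracial rank zero, as do all unital simple $A\T$-algebras of real rank zero \cite{Li}.

\section{$K$-groups and classification of the simple algebras $A_{\theta,\gamma}$}

Let $n(Y)\in\{0,1,2,\dots,\infty\}$ be the number of points of $Y$, with the single value $\infty$ for all infinite sets. A free abelian group of rank $\infty$ is understood to be countable.

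\begin{Lemma}\label{K}
Suppose $A$ is simple. Then
\[
K_0(A)\cong(\Z+\Z\theta)\oplus H,
\]
where $[1]=(1,0)$, the map $\tau_*$ is the first coordinate, and the positive cone is $\{0\}\cup\{\tau_*>0\}$. If $Y=\emptyset$, then $H=0$ and $K_1(A)\cong\Z^2$. Otherwise $H\cong C(Y,\Z)/\Z$ is free abelian of rank $n(Y)-1$, and $K_1(A)\cong\Z$.
\end{Lemma}

\begin{proof}
Let $J=C_0(\T\setminus Y)$. Rotation restricted to $J$ is a partial automorphism of $C(\T)$. Its covariance algebra maps onto $A$, and the map is injective by the gauge argument of Lemma \ref{concrete}. Exel's theorem \cite[Theorem 7.1]{Ex} gives the cyclic exact sequence
\[
\cdots\to K_i(J)\to K_i(C(\T))\to K_i(A)\to K_{1-i}(J)\to\cdots,
\]
where the map $K_i(J)\to K_i(C(\T))$ is the difference of those induced by the inclusion and by the rotated inclusion. These are homotopic, so we get
\[
0\to\Z\to K_i(A)\to K_{1-i}(J)\to0.
\]
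If $Y=\emptyset$, both $K$-groups are $\Z^2$. Otherwise $\T\setminus Y$ consists of $n(Y)$ open arcs. Then $K_0(J)=0$ and $K_1(J)$ is free of rank $n(Y)$. So $K_1(A)\cong\Z$, and $K_0(A)$ is free of rank $n(Y)+1$. The six-term sequence of the ideal $J\subset C(\T)$ identifies $C(Y,\Z)/\Z$ with the kernel of the surjection $K_1(J)\to K_1(C(\T))$, which is free of rank $n(Y)-1$.

Every projection over $A$ is equivalent to one over a circle subalgebra from section 4. The minimal projections of these subalgebras have traces $|I_s|$ in Proposition \ref{main}, and $\beta',\beta$ in Proposition \ref{empty}. In both cases these numbers generate $\Z+\Z\theta$, which is therefore the range of $\tau_*$. This group is free on $1,\theta$, so $\tau_*$ has a section sending $1$ to $[1]$. Take $H=\ker\tau_*$.

Nonzero positive classes have positive trace, since $\tau$ is faithful. Conversely, write $A$ as a unital limit of circle algebras, and suppose a class $z$ is not positive. At each late stage $z$ has negative rank in some summand, so some tracial state of that stage is negative on $z$. A weak$^*$ limit of these gives a tracial state on $A$, which must be $\tau$. Hence $\tau_*(z)\le0$.
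\end{proof}

\begin{Theorem}[{\cite[Theorem 7.6]{FJLX}}]
Let $A_{\theta_1,\gamma_1}$ and $A_{\theta_2,\gamma_2}$ be simple, with zero sets $Y_1$ and $Y_2$. They are isomorphic if and only if
\[
\theta_1\equiv\pm\theta_2\pmod\Z\qquad\text{and}\qquad n(Y_1)=n(Y_2).
\]
For nonempty $Y_1,Y_2$, the second condition means $C(Y_1,\Z)/\Z\cong C(Y_2,\Z)/\Z$.
\end{Theorem}

\begin{proof}
By Elliott's theorem \cite{El}, \cite[Section 3.2]{Ro}, unital simple $A\T$-algebras of real rank zero are isomorphic exactly when their invariants $(K_0,K_0^+,[1],K_1)$ are isomorphic. It applies here by Corollary \ref{five}. By Lemma \ref{K}, the invariant carries the same information as the number $n(Y)$ together with the subgroup $\Z+\Z\theta$ of $\mathbb R$. Two such subgroups coincide exactly when $\theta_1\equiv\pm\theta_2\pmod\Z$.
\end{proof}

\section{The operator $u+\lambda v$}

The automorphism $u\mapsto u$, $v\mapsto uv$ of $A_\theta$ takes $u+\lambda v$ to $T_\lambda=u(1+\lambda v)$.

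\begin{Corollary}
$C^*(u+v)$ is a unital simple $A\T$-algebra of real rank zero with a unique tracial state. Its ordered $K_0$-group is $\Z+\Z\theta$ and its $K_1$-group is $\Z$. In particular it is not isomorphic to $A_\theta$.
\end{Corollary}

\begin{proof}
The functions $T_1^*T_1=2+2\cos2\pi t$ and $T_1T_1^*=2+2\cos2\pi(t-\theta)$ separate points and have no common zero, so they generate $C(\T)$. Hence $C^*(T_1)$ is generated by $C(\T)$ and $uC_0(\T\setminus\{1/2\})$. This is the algebra $A$ with $Y=\{1/2\}$. Apply Corollary \ref{five} and Lemma \ref{K}.
\end{proof}

For completeness we also recover the spectral results \cite[Theorems 11.1 and 12.2]{FJLX}. The argument is the usual one for weighted shifts, and we claim no novelty for it; see \cite{ZFS} for general weights. We use the following facts from \cite{Br}. The Brown measure $\mu_T$ is a probability measure on the spectrum of $T$, it depends only on the $*$-moments of $T$, and $\int\log|z|\,d\mu_T=\tau(\log|T|)$.

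\begin{Proposition}
Let $\lambda>0$. The spectrum of $u+\lambda v$ is the circle $|z|=\max(1,\lambda)$ if $\lambda\ne1$, and the closed unit disc if $\lambda=1$. In every case the Brown measure is the uniform measure on the circle $|z|=\max(1,\lambda)$.
\end{Proposition}

\begin{proof}
The gauge automorphisms show that the spectrum and the Brown measure of $T_\lambda$ are rotation invariant. Moreover $|T_\lambda^n|$ is the function $\prod_{j=0}^{n-1}|1+\lambda e(t+j\theta)|$, and Jensen's formula gives
\begin{equation}\label{jensen}
\int_\T\log|1+\lambda e(t)|\,dt=\log\max(1,\lambda).
\end{equation}
If $\lambda\ne1$, the integrand is continuous, so its averages along orbits converge uniformly. The spectral radii of $T_\lambda^{\pm1}$ are then $\max(1,\lambda)^{\pm1}$, and both assertions follow.

For $|z|=1$ we have $|1+z|^2\le\lambda^{-1}|1+\lambda z|^2$. Letting $\lambda\uparrow1$ shows that the spectral radius of $T_1$ is at most $1$. It equals $1$, because $\|T_1^n\|\ge1$ by (\ref{jensen}). Also $T_1$ is not invertible. If the spectrum were not the whole disc, it would miss a circle $|z|=r$ with $0<r<1$. The Riesz idempotent for $|z|<r$ would be nontrivial and gauge invariant, so it would lie in $C(\T)$, which is impossible. Finally $\int\log|z|\,d\mu_{T_1}=0$ by (\ref{jensen}), so $\mu_{T_1}$ is carried by the unit circle.
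\end{proof}

\end{document}
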